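\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\KM}{\mathcal{KM}}
\newcommand{\oMK}{\overline{\mathcal{K}}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
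\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{K-moduli of curves on a quadric surface via resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ascher, DeVleming and Liu that identifies the K-moduli stacks of pairs $(\bP^1\times\bP^1,cC)$, for $C$ of bidegree $(4,4)$, with the VGIT quotient stacks of $(2,4)$ complete intersections in $\bP^3$. One identity between Futaki invariants and Hilbert--Mumford weights replaces the induction on walls. A parity argument replaces the classification of singular del Pezzo surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
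\tableofcontents

\section{Introduction}

A general hyperelliptic K3 surface of degree four is a double cover of $Q=\bP^1\times\bP^1$ branched over a curve $C$ of bidegree $(4,4)$. Each way of viewing $C$ leads to a compactification of the moduli space. As a divisor on $Q$, it leads to a GIT quotient stack $\sM$. As the intersection of a quadric and a quartic in $\bP^3$, it leads to GIT quotient stacks $\sM(t)$ depending on a slope $t$. Laza and O'Grady \cite{LO21} used this variation of GIT (VGIT) to factor the period map to the Baily--Borel compactification. Finally, as the boundary of the log Fano pair $(Q,cC)$, it leads to K-moduli stacks $\oMK_c$. Ascher, DeVleming and Liu proved that these constructions agree, and the purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{ADL23}}]\label{thm:main}
Let $c\in(0,\frac12)$ be rational.
\begin{enumerate}
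\item If $c<\frac18$, then $\oMK_c\cong\sM$ as Artin stacks. For such $c$, a $(4,4)$-curve $C$ is GIT semistable, polystable or stable exactly when $(Q,cC)$ is K-semistable, K-polystable or K-stable, respectively.
\item For $t=\frac{3c}{2c+2}$ we have $\oMK_c\cong\sM(t)$ as Artin stacks. These isomorphisms are compatible with the wall crossing morphisms on the two sides.
\end{enumerate}
Each of these isomorphisms induces an isomorphism of good moduli spaces.
\end{theorem}

Like the original proof, ours follows the moduli continuity method \cite{MM93,OSS16,SS17,LX19,GMGS21}. There are two main steps, and we shorten both.

The first step is to show that every surface in $\oMK_c$ is a quadric. In \cite[Section 4]{ADL23} this rests on a bound for the Picard number, a case-by-case bound for the local index, the Hacking--Prokhorov classification in Picard number one, and the classification of log del Pezzo surfaces of index two. The recent study of $(3,3)$-curves in \cite{ADLLZ26} takes the same route. We use instead that the canonical class of a smoothing is divisible by two, which forces every local index to be odd. One estimate of normalized volumes then excludes all indices $n\ge3$.

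The second step is to compare the stability conditions. A one-parameter subgroup $\sigma$ can degenerate a complete intersection $z$ to a quadric and a quartic with a common plane. For this reason \cite{ADL23} does not apply the Paul--Tian criterion \cite{PT06} directly. It argues by induction over the walls, using the wall crossing theorem for K-moduli and the results of \cite{LO21} on semistable loci. We show that for \emph{every} $\sigma$,
\begin{equation}\label{eq:key}
\mu^{N_t}(z,\sigma)=\frac{3}{2c+2}\Big(\Fut_c(z,\sigma)+\frac{\gamma}{2}\Big)+\frac{\delta(1-2t)}{2(1-2\delta)}\,e .
\end{equation}
Here $N_t$ is the VGIT polarization, $\delta>0$ is the auxiliary constant in its definition, and $\Fut_c(z,\sigma)$ is the Futaki invariant of the normalized test configuration given by $\sigma$. The number $\gamma$ is the degree of a conductor, and $e$ is the vanishing order of a resultant. Both are nonnegative, so K-semistability implies GIT semistability for each $c$ separately. The equality case and the properness of K-moduli give the converse.

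The same argument proves the version for other degrees.

\begin{theorem}[{\cite[Theorem 1.4]{ADL23}}]\label{thm:alldeg}
Let $d\ge3$. Theorem \ref{thm:main} holds for $(d,d)$-curves and $(2,d)$ complete intersections, with the range $0<c<\frac1{2d}$ in part (1), and with $0<c<\frac{4-\sqrt2}{2d}$ and $t=\frac{6c}{dc+4}$ in part (2).
\end{theorem}

Several of the ideas used here come from earlier work. Combining normalized volumes with congruences on the local equation of the boundary is due to \cite[Theorems 4.7 and 4.8]{ADL23}, as is the choice of weights $(1,2)$ at a point of type $\frac19(1,2)$. Extending the hyperplane class over a degeneration is a device of \cite{SS17,LX19}. It is known that the boundary contributes a Chow weight to the Futaki invariant \cite{GMGS21,ADL24}, and that normalizing a test configuration does not increase this invariant \cite[Proposition 3.15]{BHJ17}. Identity \eqref{eq:key} comes from comparing these two contributions with $N_t$.

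The proof uses general results on K-stability, GIT and singularities, which are stated in Sections \ref{sec:prelim} and \ref{sec:git}. The deepest is the existence of proper K-moduli spaces, on which the original proof also relies. From \cite{ADL23} and \cite{LO21} we quote only definitions.

\subsection*{Organization}
Sections \ref{sec:prelim} and \ref{sec:git} set up the two moduli problems. Section \ref{sec:surfaces} shows that only quadrics occur and presents $\oMK_c$ as a quotient by $\PGL(4)$. Section \ref{sec:main} proves \eqref{eq:key} and Theorem \ref{thm:main}, and Section \ref{sec:alldeg} proves Theorem \ref{thm:alldeg}.

\section{Preliminaries}\label{sec:prelim}

Schemes are of finite type over $\bC$, and the numbers $c,t,\delta$ are rational. Until Section \ref{sec:alldeg} we assume $0<c<\frac12$. We regard $Q$ as a fixed smooth quadric in $\bP^3$.

\subsection{K-stability of surface pairs}
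Let $(X,\Delta)$ be a log Fano pair of dimension two, and let $L\sim_\bQ-l(K_X+\Delta)$ be an ample line bundle. We compactify each normal test configuration $(\cX,\Delta_\cX;\cL)$ of $(X,\Delta;L)$ over $\bP^1$ by adding a trivial fiber at infinity. Its Futaki invariant is given by the intersection formula \cite{Wan12,Oda13,OS15}
\begin{equation}\label{eq:futdef}
\Fut(\cX,\Delta_\cX;\cL)=\frac1{(L^2)}\Big(\frac2{3l}\,\cL^3+\cL^2\cdot(K_{\cX/\bP^1}+\Delta_\cX)\Big).
\end{equation}
The pair is \emph{K-semistable} if this number is always nonnegative. It is \emph{K-polystable} (resp.\ \emph{K-stable}) if moreover it vanishes only for product (resp.\ trivial) test configurations. Thus a K-polystable pair is K-stable if and only if its automorphism group contains no $\bG_m$.

K-semistable pairs are klt \cite{OS15}. By the valuative criterion \cite{Fuj19,Li17}, a klt log Fano pair is K-semistable if and only if $A_{X,\Delta}(v)\ge S_{X,\Delta}(v)$ for all divisorial valuations $v$. Here $A$ is the log discrepancy and $S$ is the expected vanishing order of $-(K_X+\Delta)$. The next lemma is a case of the standard interpolation principle.

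\begin{lem}\label{lem:nonempty}
If $C$ is a smooth $(4,4)$-curve, then $(Q,cC)$ is K-semistable.
\end{lem}

\begin{proof}
The pair $(Q,\frac12C)$ is log canonical, and the K\"ahler--Einstein surface $Q$ is K-semistable. Hence $A_{Q,cC}(v)\ge(1-2c)A_Q(v)\ge(1-2c)S_Q(v)=S_{Q,cC}(v)$.
\end{proof}

\subsection{Normalized volumes}

\begin{theorem}[{\cite[Proposition 4.6]{LL19}}]\label{thm:LL}
If $(X,\Delta)$ is a K-semistable log Fano surface pair and $v$ is a divisorial valuation centered at a closed point, then
$(K_X+\Delta)^2\le\frac94A_{X,\Delta}(v)^2\vol(v)$.
\end{theorem}

We need only monomial valuations. Suppose that $\Delta=cD$ for an effective Weil divisor $D$, and that $x\in X$ is analytically $\bC^2/G$, with $G$ cyclic and acting diagonally and freely outside the origin. Let $f(u_1,u_2)$ be an equation for the pullback of $D$, and let $v$ be the monomial valuation with positive integer weights $(\alpha,\beta)$. The restriction of $v$ to $X$ has log discrepancy $\alpha+\beta-c\,v(f)$, which is positive because the pair is klt. Counting invariant monomials shows that its volume is $1/(\alpha\beta|G|)$. Therefore
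\begin{equation}\label{eq:vol}
(K_X+cD)^2\le\frac94\cdot\frac{(\alpha+\beta-c\,v(f))^2}{\alpha\beta\,|G|}.
\end{equation}
In particular, the weights $(1,1)$ give
\begin{equation}\label{eq:order}
(K_X+cD)^2\le 9/|G|.
\end{equation}

\subsection{Singularities of smoothings}
The \emph{index} of a point is the Cartier index of the canonical divisor there. We count smooth points as Du Val.

\begin{theorem}\label{thm:sing}\leavevmode
\begin{enumerate}
\item \cite[Proposition 3.10]{KSB88} A klt surface singularity with a $\bQ$-Gorenstein smoothing is either Du Val or of type $\frac1{kn^2}(1,knm-1)$, where $k\geq 1$, $n\ge2$ and $\gcd(m,n)=1$. In the second case its index is $n$.
\item \cite[Lemma 5.1 and Corollary 5.2]{Kaw88} At a terminal threefold point of index $r$, the $r$-th multiple of any $\bQ$-Cartier Weil divisor is Cartier.
\end{enumerate}
\end{theorem}

\subsection{K-moduli stacks}
A \emph{family} $(\cX,\cD)\to T$ over a reduced scheme consists of a flat proper family $\cX\to T$ of normal surfaces and a flat family $\cD\subset\cX$ of effective Weil divisors. We require $-K_{\cX/T}$ to be $\bQ$-Cartier and relatively ample, and $\cD\sim_{\bQ,T}-2K_{\cX/T}$. A \emph{smoothing} of $(X,D)$ is a family over a pointed smooth curve with special fiber $(X,D)$, such that both the surface and the divisor are smooth in all other fibers.

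\begin{theorem}\label{thm:Kmoduli}\leavevmode
\begin{enumerate}
\item \cite{BLX22,Xu20} In a family, the fibers $(X,D)$ for which $(X,cD)$ is K-semistable are parametrized by an open subset of the base.
\item \cite[Theorem 3.1 and Remark 3.25]{ADL24} There is a reduced Artin stack $\KM_c$ of finite type whose objects over a reduced scheme are the families of smoothable pairs $(X,D)$ with $K_X^2=8$ and $(X,cD)$ K-semistable. It has a proper good moduli space, and its closed points are the K-polystable pairs.
\end{enumerate}
\end{theorem}

The stack in (2) is constructed in \cite[Section 3.1]{ADL24} from a product of two Hilbert schemes, one for $X$ and one for $D$, so flatness of $\cD$ is part of the construction.

\begin{defn}
Let $\oMK_c\subset\KM_c$ be the reduced closure of the locus of pairs $(Q,C)$ with $C$ a smooth $(4,4)$-curve.
\end{defn}

The points of $\oMK_c$ are the K-semistable pairs with a smoothing to such pairs $(Q,C)$. As a closed substack, $\oMK_c$ has a proper good moduli space \cite[Lemma 4.14]{Alp13}. We will see in Proposition \ref{prop:stack} that it is a connected component of $\KM_c$, which is how it is defined in \cite{ADL23}. The wall crossing morphisms $\oMK_{c\pm\epsilon}\to\oMK_c$ change the coefficient and keep the family $(\cX,\cD)$.

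\section{VGIT for $(2,4)$ complete intersections}\label{sec:git}

\subsection{Recognizing a semistable locus}
Let a reductive group $G$, possibly disconnected, act on an irreducible projective variety $Y$ with a linearized line bundle $N$. Let $\sigma$ be a one-parameter subgroup (1-PS), and let $\hat y$ be a nonzero vector in the fiber of $N^{-1}$ at $y\in Y$. The weight $\mu^N(y,\sigma)$ is the integer $\mu$ for which $s^\mu\sigma(s)\hat y$ has a nonzero limit as $s\to0$. It is additive in $N$, so it extends to $\bQ$-line bundles.

Suppose that $N$ is ample. Then $y$ is semistable if and only if $\mu^N(y,\sigma)\ge0$ for all $\sigma$ \cite[Theorem 2.1]{MFK94}. If $y$ is semistable, there is a $\sigma$ such that $\mu^N(y,\sigma)=0$ and $\lim_{s\to0}\sigma(s)y$ is polystable; this is \cite[Theorem 1.4]{Kem78} applied to the affine cone. We use the moduli continuity method in the following form.

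\begin{lem}\label{lem:continuity}
Let $N$ be ample, and let $V\subset Y$ be a nonempty invariant open subset. Assume that:
\begin{enumerate}
\item[(a)] $[V/G]$ has a proper good moduli space;
\item[(b)] $\mu^N(y,\sigma)\ge0$ for all $y\in V$ and all $\sigma$;
\item[(c)] if $Gy$ is a closed orbit of $V$ and $\mu^N(y,\sigma)=0$, then $\lim_{s\to0}\sigma(s)y\in Gy$.
\end{enumerate}
Then $V=Y^{\sst}(N)$.
\end{lem}

\begin{proof}
By (b), $V\subset Y^{\sst}$. Let $\phi\colon Y^{\sst}\to Y\sslash G$ be the quotient map. Its restriction to $V$ factors through the good moduli space in (a), by \cite[Theorem 6.6]{Alp13}. So $\phi(V)$ is closed as well as dense, and $\phi|_V$ is surjective.

Let $y'\in Y^{\sst}$. The set $V\cap\phi^{-1}(\phi(y'))$ is nonempty, invariant and closed in $V$. It therefore contains a closed orbit $Gy$ of $V$. By (c) and Kempf's theorem, $y$ is polystable, and hence $y\in\overline{Gy'}$. Since $V$ is open and invariant, $y'\in V$.
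\end{proof}

\subsection{The quotient stacks}
The GIT stack of $(4,4)$-curves is $\sM=[\,|\cO_Q(4)|^{\sst}/\Aut(Q)]$. We now recall the construction of $\sM(t)$ from \cite[Section 5]{LO21}.

Let $E$ be the vector bundle on $\bP^9=|\cO_{\bP^3}(2)|$ whose fiber at $[q]$ is the space of quartic forms modulo $q$. A point of the bundle of lines $\bP(E)$ is written $([q],[g])$. Let $\eta$ be the pullback of $\cO_{\bP^9}(1)$, and let $\xi=\cO_{\bP(E)}(1)$. Let $U\subset\bP(E)$ be the open set where $q$ and $g$ are coprime. A point of $U$ gives a pair
\[
X=\{q=0\},\qquad D=\{q=g=0\}.
\]
The Chow form of $D$ is the following function of a parametrized line $\ell$ in $\bP^3$:
\[
R(q,g)(\ell)=\Res(q|_\ell,\,g|_\ell).
\]
The map $R$ is $\SL(4)$-equivariant and homogeneous, of degree $4$ in $q$ and degree $2$ in $g$. We have $R(q,g)\neq0$ exactly when $q$ and $g$ are coprime. Let $L_\infty$ be the hyperplane class on the Chow variety, embedded by Chow forms. Let $\sP\subset\bP(E)\times\Chow$ be the closure of the graph of $[R]\colon U\to\Chow$. It contains $U$ as an open subset.

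\begin{defn}
For $0<t<\frac12$, choose $0<\delta<\min\{t,\frac16\}$ and define on $\sP$
\begin{equation}\label{eq:Nt}
N_t=\frac{1-2t}{1-2\delta}(\eta+\delta\xi)+\frac{t-\delta}{2(1-2\delta)}L_\infty .
\end{equation}
This class is ample, because $\eta+\delta\xi$ is ample on $\bP(E)$ for $0<\delta<\frac13$ \cite[Theorem 2.7]{Ben14}. Set $\sM(t)=[\sP^{\sst}(N_t)/\PGL(4)]$.
\end{defn}

Our proof applies to any choice of $\delta$. Every 1-PS of $\PGL(4)$ has a multiple that lifts to $\SL(4)$, so it suffices to compute weights for $\SL(4)$.

\section{K-semistable degenerations of $\bP^1\times\bP^1$}\label{sec:surfaces}

\subsection{The surfaces are quadrics}

\begin{lem}\label{lem:odd}
Let $(X,D)$ be a point of $\oMK_c$. There is a Weil divisor $L$ on $X$ with $-K_X\sim2L$ and $D\sim4L$. Moreover, every point of $X$ has odd index.
\end{lem}

\begin{proof}
Choose a smoothing $(\cX,\cD)\to B$ with general surface $Q$. After a finite base change, the generic fiber is $\bP^1\times\bP^1$ over $\bC(B)$. Let $\cL$ be the closure of a $(1,1)$-divisor on it. All fibers are integral, so every vertical divisor is pulled back from $B$. After shrinking $B$ around the marked point, we get $-K_\cX\sim2\cL$ and $\cD\sim4\cL$. The threefold $\cX$ is smooth along the smooth locus of $X$, so these relations restrict to $X$. This gives $L$.

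Since $X$ is klt and $\cX\setminus X$ is smooth, $(\cX,X)$ is plt by inversion of adjunction \cite[Theorem 5.50]{KM98}. For an exceptional prime divisor $P$ over $\cX$ with center in $X$, we then have
\[
A_\cX(P)=A_{\cX,X}(P)+\ord_P(X)>1.
\]
Hence $\cX$ is terminal. Let $r$ be its index at $x\in X$. By Theorem \ref{thm:sing}(2), $r\cL$ is Cartier at $x$. If $r$ were even, then $\frac r2K_\cX\sim-r\cL$ would be Cartier at $x$, contrary to the definition of $r$. So $r$ is odd, and $rK_X$ is Cartier at $x$ by adjunction.
\end{proof}

\begin{theorem}\label{thm:surfaces}
Let $(X,D)$ be a point of $\oMK_c$. Then $X$ is isomorphic to $Q$ or to the quadric cone $\bP(1,1,2)$. If $c<\frac18$, then $X\cong Q$.
\end{theorem}

\begin{proof}
We have $(K_X+cD)^2=8(1-2c)^2$. Suppose that $x\in X$ is not Du Val. By Theorem \ref{thm:sing}(1) and Lemma \ref{lem:odd}, it has type $\frac1{kn^2}(1,knm-1)$ with $n\ge3$.

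The divisor $D$ is cut out by a section of $\cO_X(-2K_X)$. On the smooth local cover, this becomes an invariant section $f\cdot(du_1\wedge du_2)^{-2}$. Thus $f/(u_1u_2)^2$ is invariant, and each monomial $u_1^iu_2^j$ occurring in it satisfies
\begin{equation}\label{eq:cong}
i,j\ge-2,\qquad i-j+knmj\equiv0\pmod{kn^2}.
\end{equation}
We claim that for one of the weights $(\alpha,\beta)=(1,1)$ or $(1,2)$, all these monomials have $\alpha i+\beta j\ge0$.
\begin{itemize}
\item If $kn\ge4$, take $(1,1)$. Suppose $i+j<0$. Then $|i-j|\le3$, while $kn$ divides $i-j$. So $i=j\in\{-1,-2\}$. Now \eqref{eq:cong} gives $n\mid j$, which is impossible.
\item If $kn=3$, the type is $\frac19(1,2)$ after possibly exchanging $u_1$ and $u_2$. Take $(1,2)$. The number $i+2j$ is a multiple of $9$ and is at least $-6$, so it is nonnegative.
\end{itemize}
The claim says that $v(f)\ge2(\alpha+\beta)$. Hence $0<\alpha+\beta-c\,v(f)\le(1-2c)(\alpha+\beta)$. Dividing \eqref{eq:vol} by $(1-2c)^2$ gives
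\[
8\le\frac94\cdot\frac{(\alpha+\beta)^2}{\alpha\beta}\cdot\frac1{kn^2}\le\frac94\cdot\frac92\cdot\frac19=\frac98,
\]
a contradiction.

So $X$ has only Du Val points. Its minimal resolution has nef and big anticanonical class of square $8$. This resolution is therefore a rational surface of Picard number two, namely $\bF_0$, $\bF_1$ or $\bF_2$. Thus $X$ is $Q$, $\bF_1$ or $\bP(1,1,2)$. Lemma \ref{lem:odd} excludes $\bF_1$, whose canonical class has odd degree on the $(-1)$-curve. Finally, at the vertex of $\bP(1,1,2)$, inequality \eqref{eq:order} reads $8(1-2c)^2\le\frac92$, that is, $c\ge\frac18$.
\end{proof}

\subsection{The K-moduli stack as a quotient}
Let $U_c^\K\subset U$ be the locus where $X$ is normal and $(X,cD)$ is K-semistable. It is invariant, open by Theorem \ref{thm:Kmoduli}(1), and nonempty by Lemma \ref{lem:nonempty}. Since $U$ is irreducible, each of its points is a limit of smooth curves on smooth quadrics. The universal family therefore defines a morphism
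\[
\psi_c\colon[U_c^\K/\PGL(4)]\longrightarrow\oMK_c .
\]

\begin{prop}\label{prop:stack}
The morphism $\psi_c$ is an isomorphism, and $\oMK_c$ is a connected component of $\KM_c$.
\end{prop}

\begin{proof}
Both stacks have smooth presentations by reduced schemes, so it is enough to compare their objects over reduced schemes $T$. Let $(\cX,\cD)\to T$ be a family in $\KM_c$ whose fiber $(X,D)$ at $0\in T$ lies in $\oMK_c$. By Theorem \ref{thm:surfaces}, $X$ is a normal quadric. Its class group is torsion free, so $D\in|\cO_X(4)|$, and $\cO_X(1)$ is the only square root of $\omega_X^{-1}$.

Since $H^2(\cO_X)=0$, deformation theory and Artin approximation extend $\cO_X(1)$ to a line bundle $\cL$ over an \'etale neighborhood of $0$. Since $H^1(\cO_X(1))=0$, its sections extend too. After shrinking, they embed $\cX$ in $\bP^3_T$ as a flat family of quadrics. As $\cD$ is flat and $D$ is Cartier, we may also assume that $\cD$ is Cartier. Since $H^1(\cO_X)=0$, two line bundles that agree on $X$ agree over a neighborhood of $0$. So we may assume $\cO_\cX(\cD)\cong\cL^4$.

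Thus the family is pulled back from $U_c^\K$ on an \'etale neighborhood of $0$. This shows that $\psi_c$ is locally essentially surjective. It also shows that the irreducible closed substack $\oMK_c\subset\KM_c$ is open.

An isomorphism between two families of normal quadrics in $\bP^3_T$ preserves $\cO(1)$ on each fiber, and hence locally over $T$. The fibers are embedded by complete linear systems, so the isomorphism comes from a unique element of $\PGL(4)(T)$. Hence $\psi_c$ is fully faithful.
\end{proof}

In particular, the closed orbits of $U_c^\K$ are exactly those of the K-polystable pairs.

\section{Comparison of K-moduli and GIT}\label{sec:main}

\subsection{Computation of weights and Futaki invariants}\label{sec:weights}
Fix $z=([q],[g])\in U$ with $X$ normal, and fix a 1-PS $\sigma$ of $\SL(4)$. For a nonzero form $p$, let $\mu(p)$ be the integer for which
\[
p_s(x):=s^{\mu(p)}\,p(\sigma(s)^{-1}x)
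\]
is a polynomial in $s$ with $p_0\ne0$. Choose the representative $g$ of its class modulo $q$ so that $\mu(g)$ is minimal. Then $q_0$ does not divide $g_0$. Indeed, if $g_0=q_0h$, then $h$ is an eigenvector of $\sigma$ and $\mu(g-qh)<\mu(g)$. Put
\[
a=\mu(q),\qquad b=\mu(g),\qquad e=\ord_{s=0}R(q_s,g_s).
\]
Then $e\ge0$, with equality exactly when $([q_0],[g_0])\in U$.

\begin{lem}\label{lem:weights}
We have $\mu^\eta(z,\sigma)=a$, $\mu^\xi(z,\sigma)=b$, and
\begin{equation}\label{eq:mu}
\mu^{N_t}(z,\sigma)=a+tb-\frac{t-\delta}{2(1-2\delta)}\,e .
\end{equation}
\end{lem}

\begin{proof}
Because $q_0\nmid g_0$, the map $s\mapsto([q_s],[g_s])$ extends $s\mapsto\sigma(s)z$ to a morphism $\bA^1\to\bP(E)$. Along it, $q_s$ and $g_s$ are nowhere vanishing sections of $\eta^{-1}$ and $\xi^{-1}$. This gives the first two weights. Equivariance and homogeneity give $R(q_s,g_s)=s^{4a+2b}\sigma(s)R(q,g)$, so $\mu^{L_\infty}(z,\sigma)=4a+2b-e$. Substituting in \eqref{eq:Nt} yields \eqref{eq:mu}.
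\end{proof}

Next we describe the test configuration given by $\sigma$. Glue $\bP^3_x\times\bA^1$ to $\bP^3_y\times(\bP^1\setminus\{0\})$ by $x=\sigma(s)y$. The result is a $\bP^3$-bundle $W\to\bP^1$. The same gluing of the bundles $\cO(1)$ gives a relatively ample class $H$. Let $F$ be the fiber over $0$.

Let $\cX$, $\cY$ and $\cD$ be the closures in $W$, with multiplicities, of the constant families $X$, $\{g=0\}$ and $D$ in the second chart. In the first chart, $\cX=\{q_s=0\}$ and $\cY=\{g_s=0\}$. Let $\nu\colon\cX^\nu\to\cX$ be the normalization, and let $\cD^\nu$ be the strict transform of $\cD$. Then $(\cX^\nu,c\cD^\nu;\nu^*H)$ is a normal test configuration of $(X,cD;\cO_X(1))$. We denote its Futaki invariant by $\Fut_c(z,\sigma)$.

The hypersurface $\cX$ is Gorenstein, so $K_{\cX^\nu}=\nu^*K_\cX-\Gamma$, where $\Gamma\ge0$ is the conductor divisor. It lies over $s=0$, and it vanishes exactly when $\cX$ is normal. Put
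\[
\gamma=(\nu^*H)^2\cdot\Gamma .
\]
Then $\gamma\ge0$, with equality exactly when $\cX$ is normal.

\begin{prop}\label{prop:fut}
We have $\cX\cdot\cY=\cD+Z$, where $Z$ is an effective $2$-cycle of degree $e$ in $F$, and
\begin{equation}\label{eq:fut}
\Fut_c(z,\sigma)=\frac{2c+2}{3}\,a+cb-\frac{ce+\gamma}{2}.
\end{equation}
Consequently \eqref{eq:key} holds for $t=\frac{3c}{2c+2}$.
\end{prop}

\begin{proof}
The divisors $\cX$ and $\cY$ meet properly, and their intersection is $\cD$ away from $F$. So $Z=\cX\cdot\cY-\cD$ is an effective cycle in $F$. A general line $\ell\subset F=\bP^3$ misses the curve $\cD\cap F$. Hence $\deg Z$ is the total intersection multiplicity over $s=0$ of the curves $q_s|_\ell=0$ and $g_s|_\ell=0$ in $\ell\times\bA^1$.

Choose an affine coordinate $\tau$ on $\ell$ such that $q_0$ does not vanish at infinity. The multiplicity above is the length of the cokernel of multiplication by $g_s|_\ell$ on the free $\bC[[s]]$-module $\bC[[s]][\tau]/(q_s|_\ell)$. The determinant of this map is $\Res(q_s|_\ell,g_s|_\ell)$, up to a unit. Therefore $\deg Z=e$.

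For a form $p$ of degree $k$, we have $p(y)=s^{-\mu(p)}p_s(x)$. So the closure of $\{p(y)=0\}$ has class $kH+\mu(p)F$. Apply this to four coordinates that diagonalize $\sigma$, whose weights sum to zero. The resulting four hyperplanes have empty intersection, and their sum is a relative anticanonical divisor. Using $F^2=0$ and $H^3\cdot F=1$, we get $H^4=0$ and $K_{W/\bP^1}\sim-4H$. Moreover,
\[
\cX\sim2H+aF,\qquad \cY\sim4H+bF,\qquad K_{\cX/\bP^1}\sim(-2H+aF)|_\cX .
\]
It follows that
\[
H^3\cdot\cX=a,\qquad (H|_\cX)^2\cdot K_{\cX/\bP^1}=0,\qquad H^2\cdot\cD=4a+2b-e .
\]
Now use \eqref{eq:futdef}, with $(L^2)=2$ and $l^{-1}=2-4c$, and the projection formula:
\[
\Fut_c(z,\sigma)=\frac12\Big(\frac23(2-4c)\,a-\gamma+c\,(4a+2b-e)\Big).
\]
This is \eqref{eq:fut}. For $t=\frac{3c}{2c+2}$, it can be rewritten as
\[
\frac3{2c+2}\Big(\Fut_c(z,\sigma)+\frac\gamma2\Big)=a+tb-\frac t2\,e .
\]
Subtracting this from \eqref{eq:mu} gives \eqref{eq:key}.
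\end{proof}

\subsection{The first chamber}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $c<\frac18$. By Theorem \ref{thm:surfaces}, the projection $U_c^\K\to\bP^9$ lands in the orbit $\PGL(4)/\Aut(Q)$ of smooth quadrics. Let $V\subset|\cO_Q(4)|$ be its fiber over $Q$, a nonempty open subset. Proposition \ref{prop:stack} gives
\[
\oMK_c\cong[U_c^\K/\PGL(4)]\cong[V/\Aut(Q)].
\]
So condition (a) of Lemma \ref{lem:continuity} holds for $\Aut(Q)$ acting on $|\cO_Q(4)|$.

Every 1-PS of $\Aut(Q)$ has a multiple that lifts to a 1-PS $\sigma$ of $\SO(q)$, where $Q=\{q=0\}$. Then $q_s=q$, so $a=\gamma=0$. Also $e=0$, since $q$ is irreducible and does not divide $g_0$. For the point $z$ given by a curve $C$, formula \eqref{eq:fut} becomes
\[
\Fut_c(z,\sigma)=cb=c\,\mu^{\cO(1)}(C,\sigma).
\]
This gives (b). If the orbit of $C$ is closed in $V$, then $(Q,cC)$ is K-polystable. A test configuration with vanishing Futaki invariant is then a product, which gives (c). Hence $V=|\cO_Q(4)|^{\sst}$ and $\oMK_c\cong\sM$.

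The two notions of polystability agree, because both mean that the orbit is closed in $V$. For such an orbit, the stabilizer $\Aut(Q,C)$ is reductive, so it is finite if and only if it contains no $\bG_m$. Thus the two notions of stability agree as well.
\end{proof}

\subsection{All coefficients and wall crossings}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and of the final assertion]
Let $t=t(c)=\frac{3c}{2c+2}$, so that $0<t<\frac12$. We apply Lemma \ref{lem:continuity} to $U_c^\K\subset\sP$, with the group $\PGL(4)$ and the polarization $N_t$. Condition (a) holds by Proposition \ref{prop:stack}.

For $z\in U_c^\K$, the numbers $\Fut_c(z,\sigma)$, $\gamma$ and $e$ are nonnegative, and their coefficients in \eqref{eq:key} are positive. This proves (b).

For (c), suppose that $(X,cD)$ is K-polystable and $\mu^{N_t}(z,\sigma)=0$. Then all three numbers vanish. Since $e=0$, the point $z_0=([q_0],[g_0])$ lies in $U$ and is the limit of $\sigma(s)z$ in $\sP$; also $\cD=\cX\cdot\cY$. Since $\gamma=0$, the threefold $\cX$ is normal. So $(\cX,c\cD;H)$ is a normal test configuration whose central fiber is the pair given by $z_0$. Its Futaki invariant vanishes, so it is a product. Thus $z$ and $z_0$ give isomorphic pairs, and they lie in one orbit by Proposition \ref{prop:stack}.

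We conclude that
\begin{equation}\label{eq:loci}
U_c^\K=\sP^{\sst}(N_{t(c)}),
\end{equation}
so $\psi_c$ is an isomorphism $\sM(t(c))\to\oMK_c$.

The VGIT wall crossing morphisms are induced by the inclusions $\sP^{\sst}(N_{t(c\pm\epsilon)})\subset\sP^{\sst}(N_{t(c)})$. Like the K-moduli wall crossing morphisms, they leave the family $(\cX,\cD)$ unchanged. All the maps $\psi_c$ are defined by the same universal family, so they commute with wall crossing.

Finally, good moduli spaces are universal for maps to algebraic spaces \cite[Theorem 6.6]{Alp13}. Hence the isomorphisms of both parts, and their compatibility with wall crossing, pass to good moduli spaces.
\end{proof}

\begin{rem}
Equality \eqref{eq:loci} shows that, for $t<\frac12$, the VGIT semistable locus is independent of $\delta$ and consists of complete intersections on normal quadrics. These facts were first proved in \cite{LO21}. Here they are consequences of the argument.
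\end{rem}

\section{Curves of bidegree $(d,d)$}\label{sec:alldeg}

Let $d\ge3$ and $0<c<\frac2d$. The K-moduli stack is defined as before, with $D\sim_\bQ-\frac d2K_X$, and the references for Theorem \ref{thm:Kmoduli} cover this case. On the GIT side, $g$ has degree $d$. For $0<t<\frac2d$ and $0<\delta<\min\{t,\frac2{3d}\}$, the polarization of \cite[Section 6]{ADL23} is
\[
N_t=\frac{2-dt}{2-d\delta}(\eta+\delta\xi)+\frac{t-\delta}{2-d\delta}L_\infty .
\]
It is ample, since $\eta+\delta\xi$ is ample for $0<\delta<\frac1{d-1}$ \cite[Theorem 2.7]{Ben14}.

\begin{proof}[Proof of Theorem \ref{thm:alldeg}]
Lemma \ref{lem:nonempty} holds because $(Q,\frac2dC)$ is log canonical. Lemma \ref{lem:odd} holds with $D\sim dL$, by the same proof. So a point of $X$ that is not Du Val has $|G|=kn^2\ge9$. On the other hand, if $c<\frac{4-\sqrt2}{2d}$, then
\[
(K_X+cD)^2=2(2-dc)^2>1,
\]
and \eqref{eq:order} gives $|G|<9$. Hence $X$ has only Du Val points, and it is a normal quadric as in Theorem \ref{thm:surfaces}. If $c<\frac1{2d}$, then $2(2-dc)^2>\frac92$, which excludes the cone. Proposition \ref{prop:stack} follows with $\cL^d$ in place of $\cL^4$.

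In Section \ref{sec:weights}, the resultant now has degree $d$ in $q$, and $\cY\sim dH+bF$. So $4a+2b-e$ is replaced by $da+2b-e$ in both computations. For $t=\frac{6c}{dc+4}$ they give
\begin{align*}
\Fut_c(z,\sigma)&=\frac{dc+4}{6}\,a+cb-\frac{ce+\gamma}2,\\
\mu^{N_t}(z,\sigma)&=a+tb-\frac{t-\delta}{2-d\delta}\,e
=\frac6{dc+4}\Big(\Fut_c(z,\sigma)+\frac\gamma2\Big)+\frac{\delta(2-dt)}{2(2-d\delta)}\,e .
\end{align*}
The coefficients in the last expression are positive, because $c<\frac2d$ implies $t<\frac2d$. Also $\Fut_c(z,\sigma)=cb$ when $a=e=\gamma=0$. These are the only properties of the formulas used in the proof of Theorem \ref{thm:main}, so that proof applies.
\end{proof}

\end{document}
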